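# Short proofs of two theorems on vertex–facet incidences of polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joswig, Kaibel, Pfetsch and Ziegler proved that a simple and simplicial polyhedron of dimension at least two is a simplex or a polygon, even if it is not assumed to be bounded. Their proof classifies the possible graphs, reduces to circulant matrices, and then applies a topological criterion for boundedness. We give a direct half-page proof by deleting the highest vertex. We also give a short proof of the boundedness criterion that uses no topology. The two proofs are independent of each other.

## 1. Introduction

Throughout, $P\subseteq\mathbb R^d$ is a $d$-dimensional polyhedron that is *pointed*, meaning that it has a vertex. It may be unbounded. We write $V(G)$ for the vertex set of a face $G$.

Following [5], call $P$ *simple* if every vertex lies in exactly $d$ facets, and *simplicial* if every facet has exactly $d$ vertices. The facets of a simplicial polyhedron may be unbounded, so they need not be simplices.

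**Theorem A** ([5, §5]). *For $d\ge2$, every simple and simplicial $d$-polyhedron is a simplex or a polygon. In particular, it is bounded.*

Let $\mathcal V(P)$ be the collection of sets $V(G)$, where $G\ne\varnothing,P$ is a face, ordered by inclusion. Its members are the nonempty intersections of vertex sets of facets, so it is determined by the vertex–facet incidences. Its reduced Euler characteristic is
$$\widetilde\chi(\mathcal V(P))=\sum_C(-1)^{|C|-1},$$
where $C$ runs over all chains in $\mathcal V(P)$, including the empty chain.

**Theorem B** ([5, §4]). *For $d\geq 1$, the number $\widetilde\chi(\mathcal V(P))$ equals $(-1)^{d-1}$ if $P$ is bounded, and $0$ otherwise. Thus the vertex–facet incidences determine whether $P$ is bounded.*

### Previous proofs

For polytopes, Theorem A is a classical exercise [9, Exercise 0.1]. For general polyhedra, both theorems are due to Joswig, Kaibel, Pfetsch and Ziegler [5], and I know of no published proofs other than theirs. Theorem B was later used by Herrmann, Joswig and Pfetsch [3] to compute the bounded faces of a polyhedron.

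The proof of Theorem B in [5] passes to a projective closure. It shows that the face poset of an unbounded polyhedron has the homotopy type of a sphere minus a ball, and then applies the Order Homotopy Theorem.

The proof of Theorem A in [5] takes six further lemmas and three propositions. An analysis of long cycles, short cycles and trees shows that the graph of $P$ is complete or a cycle. The incidence matrix is then shown to be circulant. Finally, the circulants are treated in three ranges, using Theorem B and a Möbius function computation.

### What is new

1. **A direct proof of Theorem A.** It needs no classification of graphs, no circulants, no Euler characteristic, and not even the bounded case of the theorem. It rests on the fact that deleting the highest vertex leaves the graphs of *all* faces connected at the same time.
2. **A more general bound.** The same argument shows that for $d\ge3$, a simple $d$-polyhedron whose facets each have between $2$ and $d$ vertices has at most $d+1$ vertices.
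3. **A proof of Theorem B without topology.** It uses only Euler's formula for polytopes and the recursion that defines the Möbius function.

Ordering vertices by height to obtain connectivity is a classical idea; see Balinski [1] and Kalai [6]. Two small observations in Section 3 also occur in [5]: the count in Step 1, and the existence of a second neighbour in Step 2. Both are proved here. No result of [5] is assumed.

## 2. Standard facts

We use basic polyhedral theory, as in [8, Chapter 8]. In particular, every nonempty face of $P$ is pointed, a bounded face is the convex hull of its vertices, and an unbounded pointed polyhedron has an unbounded edge.

Two vertices are *adjacent*, or *neighbours*, if they are the ends of a bounded edge. A set of vertices is *connected* if it induces a connected graph. We count the empty set as connected.

Fix a *height function*: a linear function $h$ that takes distinct values at the vertices and for which every set $P\cap\{h\le M\}$ is bounded. To obtain one, take the sum of the inner facet normals. It is positive on every nonzero recession direction of $P$, and it remains so after a small generic perturbation.

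Every vertex of a face $G$, except the lowest, has a lower neighbour in $G$. This is the basic step of the simplex method. So every vertex of $G$ is joined to the lowest one by a descending path in $G$. A descending path cannot visit the highest vertex of $P$ unless it starts there. This proves:

> **(C)** Let $t$ be the highest vertex of $P$. For every face $G$, including $G=P$, both $V(G)$ and $V(G)\setminus\{t\}$ are connected.

In a simple polyhedron, each vertex lies in $d$ facets and each edge lies in $d-1$ facets. Therefore:

> **(E)** If $P$ is simple and $u,v$ are adjacent, then exactly one facet contains $u$ but not $v$.

## 3. Proof of Theorem A

If $d=2$, every edge has two vertices and so is bounded. Hence $P$ is bounded, and it is a polygon. From now on let $d\ge3$, and let $t$ be the highest vertex.

**Step 1. Every connected set of $d$ vertices is the vertex set of a facet.**

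List the set so that each vertex after the first is adjacent to an earlier one. The first vertex lies in $d$ facets. By (E), each further vertex lies in all but at most one of the facets that contain all its predecessors. So some facet contains all $d$ vertices. Since $P$ is simplicial, this facet has no other vertices.

**Step 2. Some facet $H$ contains $t$ and two distinct neighbours $a,b$ of $t$.**

By (C), $t$ has a neighbour $a$. The facet that contains $t$ but not $a$ has more than one vertex, so by (C) it contains a neighbour $b\neq a$ of $t$. By (E), at most two of the $d\ge3$ facets through $t$ miss $a$ or $b$. Let $H$ be one of the others.

**Step 3. $P$ has at most $d+1$ vertices.**

Suppose that it has more. By (C), both of the sets
$$V(H)\setminus\{t\}\ \subseteq\ V(P)\setminus\{t\}$$
are connected. The first has fewer than $d$ elements and contains $a$ and $b$. The second has at least $d+1$ elements. Enlarge the first, adding one adjacent vertex at a time, to a connected set $T\subseteq V(P)\setminus\{t\}$ with $|T|=d+1$.

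Let $x$ be the last vertex added, so $x\ne a,b$. Take a spanning tree of $T$ in which $x$ is a leaf, and let $y$ be another leaf. Exchanging the names $a$ and $b$ if necessary, we may assume $y\ne a$.

Then $T\setminus\{x\}$ and $T\setminus\{y\}$ are two different connected sets of $d$ vertices. By Step 1, they are the vertex sets of two different facets. Both facets contain $a$ but not its neighbour $t$. This contradicts (E).

**Step 4. $P$ is a simplex.**

Counting incidences in two ways shows that $P$ has equally many vertices and facets. There are at least $d+1$ facets, since that many contain $t$ or $a$. By Step 3, both numbers equal $d+1$.

So each vertex misses exactly one facet, and each facet misses exactly one vertex. After numbering the vertices and scaling the facet inequalities, we have
$$P=\{f_0\ge0,\dots,f_d\ge0\},\qquad f_i(v_j)=\delta_{ij},$$
where the $f_i$ are affine functions and $v_0,\dots,v_d$ are the vertices. Hence the $v_j$ are affinely independent and the $f_i$ are their barycentric coordinates. Thus $P=\operatorname{conv}\{v_0,\dots,v_d\}$. ∎

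## 4. Proof of Theorem B

In this section the faces of a polyhedron include the polyhedron itself and the empty face. The empty face is bounded and has dimension $-1$.

We use Euler's formula: *for a nonempty polytope, the sum of $(-1)^{\dim F}$ over all its faces $F$ is zero.* See [9, §8.2], or [4] for a short elementary proof. The following extension is known; see Eppstein and Löffler [2, §6], who also give a truncation argument.

**Lemma.** *For every pointed polyhedron $G$, the sum of $(-1)^{\dim F}$ over its bounded faces $F$ is zero.*

*Proof.* Take a height function $h$ on $G$ and a number $M$ larger than the height of every vertex. The faces of the polytope $G\cap\{h\le M\}$ are the bounded faces of $G$, together with the two faces
$$F\cap\{h\le M\}\quad\text{and}\quad F\cap\{h=M\}$$
for each unbounded face $F$ of $G$. These two have dimensions $\dim F$ and $\dim F-1$, so they cancel in Euler's formula. ∎

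*Proof of Theorem B.* Adjoin a new least element $\hat0$ and a new greatest element $\hat1$ to $\mathcal V(P)$. For $x$ in the resulting poset, let $\mu(x)$ be the sum of $(-1)^k$ over all chains $\hat0=x_0<\dots<x_k=x$. This is the Möbius function, and by definition $\mu(\hat1)=\widetilde\chi(\mathcal V(P))$. Deleting the last element of each chain shows that
$$\mu(\hat0)=1,\qquad \sum_{y\le x}\mu(y)=0\quad\text{for }x>\hat0. \tag{1}$$
These equations determine $\mu$ uniquely. We write down their solution.

Label the faces of $P$ by $\lambda(\varnothing)=\hat0$, $\lambda(P)=\hat1$, and $\lambda(G)=V(G)$ otherwise. A bounded face $F$ is the convex hull of its vertices. So for every face $G$,
$$\lambda(F)\le\lambda(G)\iff F\subseteq G\qquad(F\text{ bounded}). \tag{2}$$
We claim that
$$\mu(x)=\sum_{F\text{ bounded},\ \lambda(F)=x}(-1)^{\dim F+1}. \tag{3}$$

The right side equals $1$ at $x=\hat0$. Every $x>\hat0$ is the label of a nonempty face $G$. By (2), summing the right side of (3) over all elements $y\le x$ gives the sum of $(-1)^{\dim F+1}$ over the bounded faces of $G$. This is zero by the Lemma. So the right side of (3) satisfies (1), which proves the claim.

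The only face with label $\hat1$ is $P$. Hence (3) gives $\mu(\hat1)=(-1)^{d+1}$ if $P$ is bounded, and $\mu(\hat1)=0$ otherwise. ∎

## 5. Consequences

Nothing in this section is needed for the proofs above.

### A weaker hypothesis

**Proposition.** *Let $P$ be a simple $d$-polyhedron with $d\ge3$. If every facet has at least $2$ and at most $d$ vertices, then $P$ has at most $d+1$ vertices.*

*Proof.* Steps 1–3 of Section 3 apply unchanged. Steps 1 and 3 use only the upper bound on the number of vertices of a facet, and Step 2 uses only the lower bound. ∎

Unbounded polyhedra can attain this bound. For example,
$$\{x\in\mathbb R^4:\ x\ge0,\ |x_1+x_2-x_3-x_4|\le1\}$$
is simple and unbounded, with the five vertices $0,e_1,\dots,e_4$. Four of its facets have four vertices each, and the other two have two each.

### Circulant incidence matrices

Let $M(n,k)$ be the $n\times n$ zero–one matrix, indexed modulo $n$, whose row $i$ has its ones in columns $i,\dots,i+k-1$. The classification of these matrices is a step towards Theorem A in [5]. Here it follows from Theorem A by a dimension count, which we take from [5].

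**Corollary.** *If $M(n,k)$, with $2\le k<n$, is a vertex–facet incidence matrix of $P$, then either $k=2$ and $P$ is an $n$-gon, or $n=k+1$ and $P$ is a $k$-simplex.*

*Proof.* Let $F_i$ be the facet of row $i$, and put $G_j=F_0\cap\dots\cap F_j$ for $0\le j<k$. All these faces contain vertex $k-1$. For $j<k-1$, vertex $j$ lies in $G_j$ but not in $G_{j+1}$. So they form a strict chain of $k$ nonempty proper faces, and $\dim P\ge k$.

Each vertex lies in only $k$ facets, so $\dim P\le k$. Thus $P$ is a simple and simplicial $k$-polyhedron, and Theorem A applies. ∎

### Algorithms

Recursion (1) computes $\mu$, and so decides boundedness, in time polynomial in $|\mathcal V(P)|$ and the size of the incidence matrix. As in [5], one can also find the bounded facets:

*A facet $G$ is bounded if and only if $\mu(V(G))\ne0$ and no other facet contains $V(G)$.*

Indeed, the sum in (3) has at most one term. So $\mu(V(G))\ne0$ exactly when $F=\operatorname{conv}V(G)$ is a face of $P$. In that case $F$ is the intersection of the facets that contain $V(G)$, and it equals $G$ exactly when $G$ is the only such facet.
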